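# Sharp flag h-vector inequalities for geometric lattices, supersolvable lattices and face posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the posets in Schweig's theorem, we prove that the flag h-vector, divided entrywise by that of the Boolean lattice, is monotone under inclusion. The constants are optimal. This strengthens both of Schweig's h-vector inequalities, and we also strengthen his M-vector conclusion. The same method determines the Nyman–Swartz dominance relation for every finite Coxeter group.

## 1. Results

Let $P$ be a finite graded poset of rank $r$ with $\hat0$ and $\hat1$. For $T\subseteq[r-1]$, let $f_T$ count the chains with rank set $T$, and put $h_T=\sum_{J\subseteq T}(-1)^{|T\setminus J|}f_J$. For the Boolean lattice $B_r$, this is the number $\beta(T)$ of permutations of $[r]$ with descent set $T$.

Fix $S\subseteq[r-1]$ and let $n=|S|$. The order complex $\Delta(P_S)$ of the rank selection has h-vector
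$$h_i=\sum_{T\subseteq S,\ |T|=i}h_T .$$
Write $b_i$ for this number when $P=B_r$.

Call $P$ *admissible* if it is one of the following:

- (i) a geometric lattice;
- (ii) a supersolvable lattice with $\mu(x,y)\ne0$ for all $x\le y$;
- (iii) the face poset of an $(r-1)$-dimensional Cohen–Macaulay complex, with the facets replaced by one top element.

### Previous work

Schweig's main theorem [Sc] says that, for admissible $P$, we have $h_i\le h_{n-i}$ and $h_i\le h_{i+1}$ for $i<n/2$, and the g-vector is an M-vector. The strongest related results I know are the following. Attributions and novelty claims rest on my memory of the literature.

- Adiprasito, Papadakis and Petrotou [APP] extended these conclusions to doubly Cohen–Macaulay complexes. Larson and Stapledon [LS] classified the vectors $(h_{n-i}-h_i)$ of such complexes.
- Averaging over rank selections, as in Juhnke-Kubitzke and Murai [JM], improves the inequalities to
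$$h_j\ge \frac{\binom nj}{\binom ni}\,h_i\qquad(i<j\le n-i).\tag{1}$$
- In case (iii), Athanasiadis, Douvropoulos and Kalampogia-Evangelinou [ADK] proved real-rootedness and interlacing results for $\sum h_ix^i$.
- Say that $T'$ *dominates* $T$ if the permutations with descent set $T$ inject into those with descent set $T'$ by a map going up in the weak order. Dominance implies $h_T\le h_{T'}$ for geometric lattices (Nyman and Swartz [NS]), face posets [Sc] and, in its Coxeter group form, finite buildings (Swartz [Sw]). These papers leave open which sets dominate which.

### New results

For a family $\mathcal F$ of $i$-subsets of $S$, let $\nabla_j\mathcal F$ be the family of $j$-subsets of $S$ containing a member of $\mathcal F$. Put $\beta(\mathcal F)=\sum_{T\in\mathcal F}\beta(T)$ and
$$\sigma_{ij}=\min_{\emptyset\ne\mathcal F\subseteq\binom Si}\frac{\beta(\nabla_j\mathcal F)}{\beta(\mathcal F)}\qquad(0\le i<j\le n).$$
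These constants depend on $r$ and $S$, but not on $P$.

**Theorem 1.** Let $P$ be admissible of rank $r$.

**(A)** For all $T\subseteq T'\subseteq[r-1]$,
$$\frac{h_T}{\beta(T)}\le\frac{h_{T'}}{\beta(T')}.$$

**(B)** For all $0\le i<j\le n$,
$$h_j-b_j\ge\sigma_{ij}(h_i-b_i)\ge0\qquad\text{and}\qquad h_j\ge\sigma_{ij}h_i .$$
The constants satisfy the following bounds.

1. If $i+j\le n$, then $\sigma_{ij}>\binom nj/\binom ni$, unless $S=[r-1]$ and $i+j=n$. In that case $\sigma_{ij}=1=b_j/b_i$.
2. If $i<n/2$, then $\sigma_{i,i+1}\ge2^q-q-1$, where $q=\frac{n+1-2i}{i+1}$.
3. If consecutive elements of $S\cup\{-1,r+1\}$ differ by at least $\delta\ge1$, then for all $i<n$,
$$\sigma_{i,i+1}\ge\Big(\tbinom{2\delta-2}{\delta-1}-1\Big)\frac{n-i}{i+1}.$$

**(C)** The vector $(h_0,h_1-h_0,\dots,h_{\lceil n/2\rceil}-h_{\lceil n/2\rceil-1})$ is the f-vector of a subcomplex of $\Delta(P_S)$, and hence of an $n$-colourable complex.

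For a finite Coxeter group $W$ with generators $s_i$ $(i\in I)$, let $D_T$ be the set of elements with right descent set $T$, and put $\beta(T)=|D_T|$.

**Theorem 2.** If $U$ is an upper set in the right weak order of $W$ and $T\subseteq T'$, then
$$\frac{|U\cap D_T|}{|D_T|}\le\frac{|U\cap D_{T'}|}{|D_{T'}|}.$$
Moreover, $T'$ dominates $T$ if and only if $T\subseteq T'$ and $\beta(T)\le\beta(T')$.

### Comparison with previous work

Every constant in (A) is optimal, because $B_r$ belongs to all three classes. By Theorem 2, (A) contains every dominance inequality. Neither the doubly Cohen–Macaulay property nor a convex-ear decomposition implies (A): the face lattice of a square has both, yet it has $h_{\{1\}}/2=3/2>1=h_{\{1,2\}}$.

Part (B1) strictly improves the constant in (1) in every case where $B_r$ does not already attain it. For fixed $i$, (B2) replaces a factor linear in $n$ by an exponential one. Part (B3) reaches past the middle: for $\delta=3$ it gives $h_i\le h_{i+1}$ for all $i\le(5n-1)/6$. In view of [ADK], I claim (B) as new only for classes (i) and (ii).

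For example, when $r=5$, the values of $\beta$ on singletons are $4,9,9,4$, and on the pairs $12,13,14,23,24,34$ they are $6,16,11,11,16,6$. This gives:

| $S$ | Schweig | Inequality (1) | Theorem 1 |
|---|---|---|---|
| $\{1,2,3\}$ | $h_2\ge h_1$ | $h_2\ge h_1$ | $h_2\ge\frac32h_1$ |
| $\{1,2,3,4\}$ | $h_2\ge h_1$ | $h_2\ge\frac32h_1$ | $h_2\ge\frac{33}{13}h_1$ |

Both new bounds are attained by $B_5$. I do not claim that $\sigma_{ij}$ is always optimal.

Part (C) replaces Macaulay's inequalities by the stronger Frankl–Füredi–Kalai inequalities for colourable complexes.

## 2. Complexes spanned by apartments

All vector spaces are real, and CM means Cohen–Macaulay over $\mathbb R$. A complex that is Cohen–Macaulay over some field is CM.

A *coloured complex* $\Delta$ is a finite simplicial complex with vertices coloured by a set $I$, so that each facet has exactly one vertex of each colour. The *type* of a face is its set of colours. The numbers $f_T$ and $h_T$ are defined as above.

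Let $C_T(\Delta)$ have as basis the faces of type $T$. For $t\in T$, let $\partial_t:C_T\to C_{T\setminus t}$ delete the vertex of colour $t$. Put
$$Z_T(\Delta)=\bigcap_{t\in T}\ker\partial_t .$$
This is the top reduced homology of the subcomplex $\Delta_T$ induced on the colours in $T$.

If $\Delta$ is CM, then so are its links and all $\Delta_T$, and $\dim Z_T(\Delta)=h_T(\Delta)$ [St, III.4]. For $i\notin J$, summing $f_J(\operatorname{lk}x)$ over the vertices $x$ of colour $i$ gives $f_{J\cup i}(\Delta)$. Hence, for CM $\Delta$ and $i\notin T$,
$$\sum_{x\text{ of colour }i}\dim Z_T(\operatorname{lk}_\Delta x)=h_T(\Delta)+h_{T\cup i}(\Delta).\tag{2}$$

Let $\Sigma$ be the Coxeter complex of $W$. Its faces of type $T$ are the cosets $wW_{I\setminus T}$, where $W_J=\langle s_j:j\in J\rangle$. For $W=\mathfrak S_r$, it is the order complex of the proper part of $B_r$.

By Björner [B2], every linear extension of the weak order shells $\Sigma$, and the restriction face of $w$ has type $\operatorname{Des}(w)$. So a nonempty lower set $\Lambda$ generates a CM subcomplex $\Sigma(\Lambda)$ with
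$$h_T(\Sigma(\Lambda))=|\Lambda\cap D_T|.\tag{3}$$

An *apartment* of $\Delta$ is a subcomplex isomorphic to $\Sigma$ by a colour-preserving map. Call $\Delta$ **$W$-spanned** if it is CM and, for every $T$, the space $Z_T(\Delta)$ is the sum of the spaces $Z_T(\Sigma')$ over its apartments $\Sigma'$.

We will prove (A) for all $W$-spanned complexes, and (B) and (C) for all $\mathfrak S_r$-spanned complexes. This suffices by the next lemma.

**Lemma 3.** If $P$ is admissible, the order complex $\Delta$ of its proper part, coloured by rank, is $\mathfrak S_r$-spanned.

*Proof.* In case (iii), let $\Delta'$ be the barycentric subdivision of the given complex. It is CM and coloured by $[r]$, and $\Delta=\Delta'_{[r-1]}$.

Since $\Delta'_{T\cup r}$ is CM of dimension $|T|$, each $z\in Z_T(\Delta)$ is the boundary of a chain $\sum_F y_F*F$ in it. Here $F$ runs over the vertices of colour $r$. Comparing types gives $y_F\in Z_T(\operatorname{lk}F)$ and $z=\pm\sum y_F$. Each $\operatorname{lk}F$ is an apartment, which settles this case.

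In cases (i) and (ii) we use the standard EL-labellings [B1].

- In (i), order the atoms, and label $x\lessdot y$ by the least atom $a$ with $x\vee a=y$.
- In (ii), let $(m_k)$ be the M-chain, and label $x\lessdot y$ by the least $k$ with $x\vee m_k\ge y$. Each maximal chain is then labelled by a permutation of $[r]$.

In both cases $\Delta$ is CM, and $h_T$ counts the maximal chains with descent set $T$.

Let $c$ be a maximal chain with labels $a_1,\dots,a_r$. We claim there is a rank-preserving embedding $e:B_r\to P$ such that $c=(e([k]))_k$ and each cover $e(J)\lessdot e(J\cup k)$ has label at most $a_k$. In (i), take $e(J)=\bigvee_{k\in J}a_k$.

In (ii) we follow [Sc, §3]. Every interval of length two has at least two middle elements, so any ascent of a chain can be turned into a descent by changing one element. Repeating this leads from $c$ to a decreasing chain.

That chain and the M-chain generate a distributive lattice $D$. It is the lattice of ideals of a poset on $[r]$, with $m_k=[k]$, and each cover is labelled by the element added. Both $1,\dots,r$ and $r,\dots,1$ are linear extensions, so $D=B_r$. The lattice $D$ contains the unique increasing chain between any two of its comparable elements. Undoing the changes therefore shows that $c\subseteq D$. Take $e(J)=\{a_k:k\in J\}$. This proves the claim.

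Now let $c$ have descent set $T$. For $u\in W_T$, let $c^u$ be the chain $(e(u[k]))_k$, and put
$$z_c=\sum_{u\in W_T}\operatorname{sgn}(u)\,(c^u)_T ,$$
where the subscript selects the ranks in $T$. Pairing $u$ with $us_t$ shows that $\partial_tz_c=0$ for $t\in T$. So $z_c$ is a cycle in an apartment.

Give each face the lexicographically least label word of a maximal chain containing it. The face $c_T$ receives the word of $c$, and it determines $c$. For $u\ne1$, the word of $c^u$ is smaller than that of $c$, because $u$ permutes positions within decreasing runs. Thus the $h_T$ cycles $z_c$ have distinct leading terms, and they form a basis of $Z_T(\Delta)$. ∎

## 3. The key inequality

Fix $T\subseteq I$ and $i\in I\setminus T$. Write $Z=Z_T(\Sigma)$. For each vertex $x$ of colour $i$, write $L_x=Z_T(\operatorname{lk}_\Sigma x)\subseteq Z$. By (2) and (3),
$$\sum_x\dim L_x=\kappa\dim Z,\qquad\text{where }\kappa=1+\frac{\beta(T\cup i)}{\beta(T)}.\tag{4}$$

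**Proposition 4.** Every subspace $K\subseteq Z$ satisfies $\sum_x\dim(K\cap L_x)\le\kappa\dim K$.

We will show that the largest extremal subspace is stable under an algebra that acts irreducibly on $Z$. The algebra is the graded Hecke algebra of Drinfeld and Lusztig. Its irreducible modules indexed by descent classes are known (see Kriloff and Ram [KR]), but we prove everything we need about them.

### The operators

Realize $W$ as an essential reflection group on a Euclidean space $V$, with all roots of squared length $2$ and simple roots $\alpha_j$. Let $\rho$ be half the sum of the positive roots. Then $s_j\rho=\rho-\alpha_j$ and $\langle\rho,\alpha_j\rangle=1$.

Regard the faces of $\Sigma$ as relatively open cones. Let $F_T$ be the face of type $T$ of the fundamental chamber. Let $N(F)$ be the set of positive roots that are negative on $F$. For $\xi\in V$, define an operator on $C_T=C_T(\Sigma)$ by
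$$X_\xi F=\langle\xi,\rho\rangle F+\sum_{\alpha\in N(F)}\langle\xi,\alpha\rangle\,(s_\alpha F-F).$$
It is linear in $\xi$, and $X_\xi F_T=\langle\xi,\rho\rangle F_T$.

**(a) $X_\xi$ commutes with each $\partial_t$, and so preserves $Z$.**

The face $G=\partial_tF$ lies in the closure of $F$, so $N(G)\subseteq N(F)$. A root $\alpha\in N(F)\setminus N(G)$ vanishes on $G$, so $s_\alpha G-G=0$. Since $\partial_t$ is $W$-equivariant, the assertion follows.

**(b) For a simple reflection $s$ with simple root $\gamma$,**
$$X_\xi s=sX_{s\xi}+\langle\xi,\gamma\rangle.\tag{5}$$

Indeed, $s$ maps $N(F)\setminus\{\gamma\}$ bijectively to $N(sF)\setminus\{\gamma\}$. Cancelling the corresponding terms leaves
$$X_\xi sF-sX_{s\xi}F=\langle\xi,\gamma\rangle\big(sF+\varepsilon(F-sF)\big),$$
where $\varepsilon$ counts how many of $N(F)$ and $N(sF)$ contain $\gamma$. Either $\varepsilon=1$, or $\gamma$ vanishes on $F$ and $sF=F$. Both cases give (5).

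Iterating (5) along a reduced word for $w$ gives
$$X_\xi w=wX_{w^{-1}\xi}+\big(\text{a linear combination of products of proper subwords}\big).\tag{6}$$

**(c) The operators $X_\xi$ commute.**

By (5),
$$X_\xi X_\eta s=sX_{s\xi}X_{s\eta}+\langle\xi,\gamma\rangle X_\eta+\langle\eta,\gamma\rangle X_\xi-\langle\xi,\gamma\rangle\langle\eta,\gamma\rangle X_\gamma .$$
Hence $[X_\xi,X_\eta]s=s[X_{s\xi},X_{s\eta}]$. All these commutators kill $F_T$, so they kill every $wF_T$.

**(d) For the vertex $x_0=F_{\{i\}}$, every $X_\xi$ preserves $L_{x_0}$.**

The faces of type $T$ in $\operatorname{lk}x_0$ are the $wF_T$ with $w\in W_{I\setminus i}$. Their span is preserved by (6), and $L_{x_0}$ is the intersection of this span with $Z$.

**Lemma 5.** The only nonzero subspace of $Z$ stable under $W$ and all $X_\xi$ is $Z$.

*Proof.* The faces $wF_T$ with $\operatorname{Des}(w)\subseteq T$ form a basis of $C_T$, since these $w$ are the minimal coset representatives. Order this basis by length. By (6), $X_\xi$ is triangular with diagonal entries $\langle\xi,w\rho\rangle$.

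The vectors $w\rho$ are distinct. So by (c), $C_T$ has a basis of joint eigenvectors $v_w$ of weights $w\rho$. Every subspace stable under all $X_\xi$ is spanned by some of them.

The map $\partial_t$ is onto and preserves weights. It therefore kills $v_w$ exactly when $w\rho$ is not a weight of $C_{T\setminus t}$, that is, when $t\in\operatorname{Des}(w)$. Hence $Z$ has basis $\{v_w:w\in D_T\}$.

Suppose that $w$ and $sw$ both lie in $D_T$, where $s$ is simple with root $\gamma$. Put $a=\langle w\rho,\gamma\rangle\ne0$. By (5), the vector $v'=(s-a^{-1})v_w$ satisfies $X_\xi v'=\langle\xi,sw\rho\rangle v'$.

We claim $v'\ne0$. Otherwise $a=\pm1$, because $s^2=1$. Now $|a|$ is the sum of the simple-root coefficients of the positive root $\pm w^{-1}\gamma$. All roots have the same length, so by the triangle inequality this sum equals $1$ only for a simple root $\alpha_j$. But then $sw=ws_j$, and exactly one of $w$ and $sw$ has the descent $j$. This is a contradiction.

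So a stable subspace containing $v_w$ also contains $v_{sw}$. Finally, $D_T$ is connected under the steps $w\mapsto sw$. Indeed, the chambers $w^{-1}F_I$ with $w\in D_T$ are exactly those in the convex cone where $\alpha_j<0$ for $j\in T$ and $\alpha_j>0$ for $j\notin T$. A generic segment joins any two of them by a gallery inside that cone. ∎

### Proof of Proposition 4

We use the Harder–Narasimhan idea of a maximal destabilizing subspace. Put
$$d(K)=\sum_x\dim(K\cap L_x),\qquad m=\max_{K\ne0}\frac{d(K)}{\dim K}.$$
Call $K$ *tight* if $d(K)=m\dim K$. Since
$$d(K_1+K_2)+d(K_1\cap K_2)\ge d(K_1)+d(K_2),$$
a sum of tight subspaces is tight. Let $K\neq0$ be the largest tight subspace. It is $W$-stable, because $W$ permutes the $L_x$.

Fix $\xi$. We first show that
$$X_\xi(K\cap L_x)\subseteq L_x+K\quad\text{for every }x.\tag{7}$$
Write $x=wx_0$. An element of $K\cap L_x$ has the form $wv$ with $v\in K\cap L_{x_0}$. By (6), $X_\xi wv\in wX_{w^{-1}\xi}v+K$. By (d), $wX_{w^{-1}\xi}v\in L_x$. This proves (7).

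Put
$$K^+=K+X_\xi K,\qquad K^-=\{v\in K:X_\xi v\in K\}.$$
Then $X_\xi$ induces an isomorphism $K/K^-\to K^+/K$, so $\dim K^++\dim K^-=2\dim K$. By (7), this isomorphism restricts to injections
$$\frac{K\cap L_x}{K^-\cap L_x}\hookrightarrow\frac{(K^+\cap L_x)+K}{K}\cong\frac{K^+\cap L_x}{K\cap L_x}.$$
Summing dimensions over $x$ gives
$$d(K^+)\ge2d(K)-d(K^-)\ge m(2\dim K-\dim K^-)=m\dim K^+ .$$
Thus $K^+$ is tight, so $K^+=K$.

Therefore $K$ is stable under every $X_\xi$. Lemma 5 gives $K=Z$, and (4) gives $m=\kappa$. ∎

## 4. Proofs of Theorem 1(A) and Theorem 2

For both inequalities it suffices to treat $T'=T\cup i$ with $i\notin T$.

**Proof of Theorem 1(A).** Let $\Delta$ be $W$-spanned, with apartments $\Sigma_1,\dots,\Sigma_N$. Put
$$V_k=\sum_{l\le k}Z_T(\Sigma_l),\qquad K_k=Z_T(\Sigma_k)\cap V_{k-1}.$$
Then $V_0=0$, $V_N=Z_T(\Delta)$, and $V_k/V_{k-1}\cong Z_T(\Sigma_k)/K_k$.

For a vertex $x$ of colour $i$, filter $Z_T(\operatorname{lk}_\Delta x)$ by its intersections with the $V_k$. If $x\in\Sigma_k$, the $k$-th quotient contains a copy of $L_x^k/(L_x^k\cap K_k)$, where $L_x^k=Z_T(\operatorname{lk}_{\Sigma_k}x)$. By (2), (4) and Proposition 4,
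$$
\begin{aligned}
h_T+h_{T\cup i}&\ge\sum_k\sum_{x\in\Sigma_k}\big(\dim L_x^k-\dim(L_x^k\cap K_k)\big)\\
&\ge\kappa\sum_k\big(\dim Z_T(\Sigma_k)-\dim K_k\big)=\kappa\,h_T .
\end{aligned}
$$
This says that $h_{T\cup i}\ge\frac{\beta(T\cup i)}{\beta(T)}h_T$. ∎

**Proof of Theorem 2.** We may assume that $\Lambda=W\setminus U$ is nonempty. Let $\Gamma=\Sigma(\Lambda)$ and $K=Z_T(\Gamma)$. For each vertex $x\in\Gamma$ of colour $i$, we have $Z_T(\operatorname{lk}_\Gamma x)\subseteq K\cap L_x$. So (2), (3) and Proposition 4 give
$$|\Lambda\cap D_T|+|\Lambda\cap D_{T\cup i}|\le\kappa\,|\Lambda\cap D_T| .$$
Thus the density of $\Lambda$ in $D_{T\cup i}$ is at most its density in $D_T$. Taking complements proves the inequality.

Suppose that $T\subseteq T'$ and $\beta(T)\le\beta(T')$. The upper set generated by any $Y\subseteq D_T$ then contains at least $|Y|$ elements of $D_{T'}$. Hall's marriage theorem gives the required injection.

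Conversely, suppose $T'$ dominates $T$. Clearly $\beta(T)\le\beta(T')$. Let $w_0$ and $u_0$ be the longest elements of $W$ and $W_{I\setminus T}$. Then $w_0u_0\in D_T$. Every element above it has the form $w_0u$ with $u\in W_{I\setminus T}$, and so has descent set $I\setminus\operatorname{Des}(u)\supseteq T$. Hence $T\subseteq T'$. ∎

## 5. Proof of Theorem 1(C)

As in Swartz [Sw], we transfer a Lefschetz property from spheres to the whole complex. The gain comes from using the *coloured* system of parameters.

For a CM coloured complex $\Delta$, let $\theta_j\in\mathbb R[\Delta]$ be the sum of the variables $x_v$ of colour $j$. The face ring $\mathbb R[\Delta]$ is free over $\mathbb R[\theta_j:j\in I]$ [St, III.4]. Put $A(\Delta)=\mathbb R[\Delta]/(\theta_j:j\in I)$.

If $v$ has colour $j$, then $x_v\theta_j=x_v^2$. So $A(\Delta)=\bigoplus_{T\subseteq I}A_T$ lives in squarefree multidegrees. Multiplication by $\theta_t$ from $C_{T\setminus t}$ to $C_T$ is the transpose of $\partial_t$. Hence $A_T=Z_T(\Delta)^*$. For $W$-spanned $\Delta$, restriction to apartments is therefore an injection
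$$A(\Delta)\hookrightarrow\bigoplus_{\Sigma'}A(\Sigma').\tag{8}$$

Given real weights $\phi(v)$, let $\ell_j=\sum\phi(v)x_v$, summed over the vertices of colour $j$.

Consider finite-dimensional multigraded modules $M=\bigoplus_{T\subseteq I}M_T$ over $\mathbb R[\ell_j:j\in I]$. For $S\subseteq I$, put $\ell_S=\sum_{j\in S}\ell_j$ and $M^S=\bigoplus_{T\subseteq S}M_T$, graded by $|T|$. Call $M$ *Lefschetz* if $\ell_S^{|S|-2k}$ is injective on the degree $k$ part of $M^S$, for all $S$ and all $k\le|S|/2$.

This property passes to submodules and extensions. It also passes to tensor products over disjoint colour sets. To see this, note that it says that every graded Jordan string of $\ell_S$, running from degree $a$ to degree $b$, has $a+b\ge|S|$. By the Clebsch–Gordan rule, these endpoint sums add under tensor products.

Write $\mathcal R_r$ for the face ring of the order complex of the proper part of $B_r$, and $\mathcal A_r$ for its quotient by the $\theta_j$.

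**Lemma 6.** For generic $\phi$, the module $\mathcal A_r$ is Lefschetz.

*Proof.* The filtration below is an algebraic form of the known recursion for the cd-index of $B_r$ (Purtill [P]).

The condition is Zariski open, so one choice of $\phi$ suffices. The case $r=1$ is trivial, and for $r=2$ two distinct weights work. Let $r\ge3$ and use induction.

Put $E=[r-2]$. For $G\subseteq E$, write
$$G'=G\cup\{r-1\},\qquad G''=G\cup\{r\},\qquad \hat G=G\cup\{r-1,r\}.$$
Call these sets primed, double-primed and hatted. No chain contains both a primed and a double-primed set. Put $y=x_{E'}$ and $z=x_{E''}$. Both annihilate every hatted variable.

Choose $\phi$ generic subject to $\phi(G')=\phi(G'')$ for all $G\subsetneq E$. Let $\tau$ be the transposition of $r-1$ and $r$. In $\mathcal R=\mathcal R_r$, let $H$ be the ideal generated by the hatted variables, and put
$$M_1=H^\tau\ \subseteq\ M_2=\mathcal R^\tau+(y,z).$$
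Each $\theta_j$ and $\ell_j$ is $\tau$-invariant up to a linear combination of $y$ and $z$. So $M_1$ and $M_2$ are modules over $\mathbb R[\theta,\ell]$.

For $G\subsetneq E$, let $\mathcal Q_G$ be the face ring of the order complex of $(\emptyset,G']\cup[\hat G,[r])$. We identify the three subquotients as $\mathbb R[\theta,\ell]$-modules.

*The module $M_1$.* Setting the double-primed variables to zero identifies $M_1$ with the span of the monomials having a hatted variable and no double-primed one. Filter by the smallest hatted set in a monomial, which can only decrease under multiplication. The quotients are $x_{\hat G}\mathcal Q_G$, one for each $G\subsetneq E$.

*The module $\mathcal R/M_2$.* A basis consists of the monomials having a primed variable and not divisible by $y$. Filter by the largest primed set, which can only increase under multiplication. The quotients are $x_{G'}\mathcal Q_G$, one for each $G\subsetneq E$.

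*The module $M_2/M_1$.* No nonzero monomial lies in both $H$ and $(y,z)$, so $M_2\cap H=M_1$. Thus $M_2/M_1$ is the image of $M_2$ in $\mathcal R/H$. This image is isomorphic to $\mathcal R_{r-1}\otimes\mathbb R[y,z]/(yz)$, by the map that fixes $y,z$ and sends
$$x_G\mapsto x_G,\qquad x_{G'}\mapsto x_{G'}+x_{G''}.$$
Indeed, for a monomial $m$ of $\mathcal R_{r-1}$ and $a\ge1$, this map sends $m$ to its $\tau$-orbit sum, $my^a$ to $my^a$, and $mz^a$ to $\tau(m)z^a$. These elements form a basis of the image. The map respects all $\theta_j$ and $\ell_j$.

Every quotient above is a shifted face ring of a CM coloured complex with colour set $[r-1]$. So each is free over $\mathbb R[\theta]$, and the filtration stays exact modulo the $\theta_j$. Hence $\mathcal A_r$ has a filtration with quotients
$$\mathcal A_{r-1}\otimes\mathcal A_2\qquad\text{and}\qquad\mathcal A_k\otimes N_t\otimes\mathcal A_{r-1-k}.\tag{9}$$
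There is one quotient of the second kind for each $G\subsetneq E$ and each $t\in\{k,k+1\}$, where $k=|G|+1$. The factors occupy consecutive sets of colours. The module $N_t$ has colour set $\{k,k+1\}$ and is one-dimensional, in multidegree $\{t\}$.

Each $N_t$ is Lefschetz by inspection. The weights on each of the other factors are generic, so those factors are Lefschetz by induction. Hence so is $\mathcal A_r$. ∎

Now let $\Delta$ be $\mathfrak S_r$-spanned and choose $\phi$ generic. By (8) and Lemma 6, $A(\Delta)$ is Lefschetz. In particular, on $A(\Delta)^S=A(\Delta_S)$, multiplication by $\ell_S$ is injective in every degree less than $n/2$. So $A(\Delta_S)/(\ell_S)$ has dimension $h_k-h_{k-1}$ in degree $k\le\lceil n/2\rceil$, with $h_{-1}=0$.

For any term order, the standard monomials of this quotient form a basis closed under taking divisors. Squares of variables and nonfaces vanish in the quotient, so these monomials are faces of $\Delta_S$. Those of degree at most $\lceil n/2\rceil$ form the required subcomplex. ∎

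## 6. Proof of Theorem 1(B)

By (A), the function $T\mapsto h_T/\beta(T)-1$ is increasing and vanishes at $\emptyset$. So it is a nonnegative combination of indicator functions of upper families of subsets of $S$. If $\mathcal F$ is level $i$ of an upper family, then level $j$ contains $\nabla_j\mathcal F$. Hence
$$h_j-b_j\ge\sigma_{ij}(h_i-b_i)\ge0 .$$
Taking $\mathcal F=\binom Si$ in the definition gives $b_j\ge\sigma_{ij}b_i$. Adding this yields $h_j\ge\sigma_{ij}h_i$.

**Proof of (B1).** Choose disjoint pairs $\{k,k+1\}\subseteq[r-1]$, and in each pair declare one element *forced* and the other *forbidden*. Call the family of sets obeying these restrictions a *block*.

Taking dimensions in (9) shows by induction that $\beta$ is a sum of indicator functions of blocks. It also shows that every block with at most one pair occurs in this sum.

Restrict a block to the subsets of $S$. If the result $Q$ is nonempty, it is a Boolean interval with $p$ forced and $p'\le p$ forbidden elements of $S$. The proportion of $k$-subsets of $S$ lying in $Q$ is
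$$\pi_Q(k)=\frac{\prod_{0\le t<p'}(k-t)(n-k-t)\ \prod_{p'\le t<p}(k-t)}{n(n-1)\cdots(n-p-p'+1)} .$$

Let $i<j\le n-i$. Then $\pi_Q(i)\le\pi_Q(j)$. This is clear if $i<p$. Otherwise all factors are positive at $k=i$, and
$$(j-t)(n-j-t)-(i-t)(n-i-t)=(j-i)(n-i-j)\ge0 .$$

By double counting, the upper shadow of a family in a Boolean interval has density at least that of the family. Combining this with $\pi_Q(i)\le\pi_Q(j)$ gives
$$\frac{|\nabla_j\mathcal F\cap Q|}{\binom nj}\ge\frac{|\mathcal F\cap Q|}{\binom ni}.\tag{10}$$
Summing over blocks gives $\sigma_{ij}\ge\binom nj/\binom ni$. For strictness, we need one strict instance of (10) for each nonempty $\mathcal F$.

- If $\mathcal F\ne\binom Si$, use the block with no pairs. Then (10) is strict because the inclusion graph between levels $i$ and $j$ is connected and biregular.
- If $\mathcal F=\binom Si$ and $S\ne[r-1]$, use a single pair meeting $S$ only in its forced element. Then $\pi_Q(k)=k/n$, so (10) is strict.
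- If $\mathcal F=\binom Si$, $S=[r-1]$ and $i+j<n$, use any single pair. Then $\pi_Q(k)=\frac{k(n-k)}{n(n-1)}$, so (10) is strict.

In the exceptional case, symmetry of the Eulerian numbers gives $b_i=b_j$, so $\sigma_{ij}=1$. ∎

**Proof of (B3).** Let $t\in[r-1]\setminus T$, and let $u<t<v$ be its neighbours in $T\cup\{-1,r+1\}$. We claim that
$$\beta(T\cup t)\ge\left(\binom{v-u-2}{t-u-1}-1\right)\beta(T).\tag{11}$$
In a permutation with descent set $T$, the letters in positions $u+2,\dots,v-1$ increase. Choose $t-u-1$ of them to come first, and list both groups increasingly. Every choice except the original one gives descent set exactly $T\cup t$. Sorting recovers the original permutation, which proves (11).

Each $(i+1)$-set contains at most $i+1$ members of $\mathcal F$. Therefore
$$\sigma_{i,i+1}\ge\frac1{i+1}\min_{T\in\binom Si}\ \sum_{t\in S\setminus T}\frac{\beta(T\cup t)}{\beta(T)}.\tag{12}$$
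Since $\binom{a+b}{a}$ is nondecreasing in both $a$ and $b$, (11) and (12) give (B3). ∎

**Proof of (B2).** An $i$-set $T\subseteq S$ cuts $S\setminus T$ into $i+1$ consecutive groups, possibly empty, of sizes $m_0,\dots,m_i$. Put
$$q_l=m_l-1+\mathbf 1_{l=0}+\mathbf 1_{l=i},$$
so that $\sum_l q_l=n+1-2i$.

For the $a$-th element of group $l$, the binomial coefficient in (11) is at least $\binom{q_l}{a-1+\mathbf 1_{l=0}}$. So this group contributes at least
$$\sum_{b=1}^{q_l-1}\left(\binom{q_l}{b}-1\right)=\psi(q_l)$$
to the sum in (12), where $\psi(x)=2^x-x-1$ for $x\ge1$ and $\psi(x)=0$ for $x\le1$.

The function $\psi$ is convex, so Jensen's inequality gives $\sigma_{i,i+1}\ge\psi(q)$. Finally, $\psi(q)\ge2^q-q-1$ because $q\ge0$. ∎
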